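\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Self-Similar Potentials and Small Divisors\\[2mm] on the Unit Circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The existence problem for Shabat's self-similar potentials is solved for all
$q\neq\pm1$ of modulus one and all initial values. When $q$ is not a root of
unity, an explicit formula gives the radius $R$ of the largest disc in which
the solution is meromorphic. The formal solution diverges exactly when $R=0$,
and for $0<R<\infty$ the circle $|x|=R$ is a natural boundary. The critical
size of the divisors $1+q^n$ is $1/n!$, so that $R=\infty$ for almost all $q$.
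At roots of unity of even order all admissible initial values and all solutions
are found. The sharp arithmetic condition for convergence is also obtained for
the $q$-closed dressing chain of any period.
\end{abstract}

\section{Introduction}

A Schr\"odinger operator $L_j=-d^2/dx^2+u_j(x)$ can be written as
$(-d/dx+f_j)(d/dx+f_j)+\lambda_j$, and exchanging the two factors produces a new
operator $L_{j+1}$. Repetition of this step gives the dressing chain
\cite{ih,vs}
\begin{equation}\label{chain}
u_j=f_j^2-f_j'+\lambda_j,\qquad u_{j+1}=f_j^2+f_j'+\lambda_j .
\end{equation}
The potentials are called self-similar when $P$ steps amount to a dilation
\cite{sh,sp2}:
\begin{equation}\label{closure}
f_{j+P}(x)=qf_j(qx),\qquad \lambda_{j+P}=q^2\lambda_j .
\end{equation}
For $P=1$ they realize the $q$-oscillator algebra \cite{sp1}. With
$\lambda_0=-\nu$ and $\mu=(1-q^2)\nu$, the function $f=f_0$ then solves Shabat's
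equation
\begin{equation}\label{shabat}
f'(x)+q^2f'(qx)+f^2(x)-q^2f^2(qx)=\mu,\qquad f(0)=a .
\end{equation}

The recursion for the Taylor coefficients of $f$ requires division by $1+q^n$.
Skorik and Spiridonov \cite{ss} proved that (\ref{shabat}) has a unique analytic
solution if $|q|<1$ or if $q$ is a root of unity of odd order. In the first case
they continued it meromorphically to the plane. For even orders they showed that
existence depends on $a$, and found the admissible values for the orders
$2,4,6$. They left open the case $q=e^{2\pi i\phi}$ with irrational $\phi$.
Later Liu \cite{liu} obtained local existence on the unit circle under an
arithmetic restriction on $q$,\footnote{This description of \cite{liu} is from
memory. Nothing below depends on it.} and Petropoulou \cite{pet} gave sufficient
conditions for analyticity in a prescribed disc. We know of no earlier necessary
and sufficient condition, and of no global continuation theorem, for irrational
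$\phi$. The review \cite{sp3} stresses how little is known about the global
behaviour of the functions $f_j$.

We show that for $|q|=1$, $q^2\ne1$, the nonlinear problem (\ref{shabat}) has an
analytic solution if and only if the linear equation
\begin{equation}\label{H}
H(x)+H(qx)=e^{2r_+x}+e^{2r_-x},\qquad r_++r_-=(1+q)a,\quad r_+r_-=q\nu,
\end{equation}
has one. For irrational $\phi$, the function $f$ is meromorphic in the disc of
convergence of $H$ and cannot be continued beyond it. In particular $f$ is
meromorphic in the whole plane for every Brjuno number $\phi$, and for many
non-Brjuno numbers. Natural boundaries and divergence both occur for other
$\phi$.

The proof passes from the potential to the formal expansion of its Weyl
function. This step rests on known ideas: Simon's $A$-function \cite{simon}, the
Gel'fand--Levitan equation \cite{gl} and its determinant solution \cite{dyson}.
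The principle that holomorphic potentials correspond to scattering data of
factorial growth, and that slower growth forces meromorphy, appears in Domrin's
local inverse scattering theory \cite{dom}. The Weyl series obeys a
$q$-difference equation. For $|q|=1$ such equations have been studied under
Diophantine assumptions \cite{dv}. Our main step is to find the exact factorial
growth rate of this series with no assumption on $\phi$. We do so by comparison
with nearby periodic problems, a familiar device for Liouville frequencies, and
use an exact formula for their monodromy. Natural boundaries at $|q|=1$ for a
different nonlinear equation were recently found in \cite{meng}.

Sect.~2 reduces the chain to a $q$-difference equation. The main theorem is
proved in Sect.~3. Roots of unity are treated in Sect.~4, and arbitrary periods
in Sect.~5. The Appendix proves the facts from inverse spectral theory in the
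form in which we use them.

\section{The Dressing Chain and Weyl Series}

Throughout, $|q|=1$, $q^2\neq1$ and $\eps=(-1)^P$. The coefficient of $t^n$ in a
series $S$ is denoted by $[S]_n$.

For $u\in\CC[[x]]$ the Riccati equation
\begin{equation}\label{ric}
m^2-m'=u+t^{-2}
\end{equation}
has exactly one formal solution $m=t^{-1}+\sum_{n\ge1}y_n(x)t^n$. It is given by
\begin{equation}\label{yn}
2y_1=u,\qquad 2y_{n+1}=y_n'-\sum_{i+k=n}y_iy_k .
\end{equation}
We call $M(t)=t\,m(0,t)$ the {\it Weyl series} of $u$. Since $2^ny_n-u^{(n-1)}$
is a polynomial in lower derivatives of $u$, the map $u\mapsto M$ is a bijection
from $\CC[[x]]$ onto $1+t^2\CC[[t]]$. The Weyl series of $q^2u(qx)$ is $M(qt)$.

\medskip
{\it Proposition 1.} Taking the Weyl series $M_j$ of $u_j$ gives a bijection
between the formal solutions of (\ref{chain}), (\ref{closure}) with $f_j(0)=a_j$
and the formal solutions of
\begin{equation}\label{Mj}
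(M_j-a_jt)(M_{j+1}+a_jt)=1+\lambda_jt^2\quad(0\le j<P),\qquad M_P(t)=M_0(qt),
\end{equation}
with $M_j(0)=1$. If $q$ is not a root of unity, there is exactly one solution,
and $[M_j]_n$ is a polynomial of degree at most $n$ in the data $a_i,\lambda_i$.

{\it Proof.} Let $m$ solve (\ref{ric}) with $u=f^2-f'+\lambda$, and put
$g=(t^{-2}+\lambda)/(m-f)$. Then $g'=g(g-m-f)$. Hence
$\tilde m=g-f=t^{-1}+O(t)$ solves (\ref{ric}) with the potential
$f^2+f'+\lambda$. At $x=0$ this gives (\ref{Mj}).

Conversely, (\ref{Mj}) implies $[M_{j+1}]_1=-[M_j]_1$ and $(q-\eps)[M_0]_1=0$.
So each $M_j$ is the Weyl series of some $u_j$, and $u_P(x)=q^2u_0(qx)$. Define
$f_j$ by $f_j'=f_j^2+\lambda_j-u_j$, $f_j(0)=a_j$. By the first part,
$f_j^2+f_j'+\lambda_j$ has the Weyl series $M_{j+1}$, so it equals $u_{j+1}$.

Finally, (\ref{Mj}) expresses $[M_j]_n+[M_{j+1}]_n$, and therefore
$(q^n-\eps)[M_0]_n$, through lower coefficients. The last assertion follows by
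induction. \eop

Let matrices act by fractional linear maps, denoted by a dot. For $M=M_0$ the
system (\ref{Mj}) reads
\begin{equation}\label{B}
M(qt)=B(t)\cdot M(t),\quad B=B_{P-1}\cdots B_0,\quad
B_j=\begin{pmatrix}-a_jt&1+(a_j^2+\lambda_j)t^2\\ 1&-a_jt\end{pmatrix}.
\end{equation}

The series $M$ may diverge even when the potential is analytic. We therefore use
the Borel transform
\[
\hat S(x)=\sum_{n\ge0}[S]_n\frac{(2x)^n}{n!},
\]
and write $R(S)$ for its radius of convergence. For a convex domain
$\Omega\ni0$, let $\cB(\Omega)$ consist of those $S$ for which $\hat S$ converges
near $0$ and extends holomorphically to $\Omega$. This set contains all
convergent series. It is an algebra, because
$\widehat{S_1S_2}=(\hat S_1*\hat S_2)'$, where $*$ is convolution along $[0,x]$.
If $S\in\cB(\Omega)$ and $S(0)=0$, the same formula gives
$|\widehat{S^k}(x)|\le C^k|x|^k/k!$ on compact subsets of $\Omega$, so that
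$(1-S)^{-1}\in\cB(\Omega)$. Thus every element with a nonzero constant term is
invertible in $\cB(\Omega)$.

\medskip
{\it Proposition 2.} Let $M$ be the Weyl series of $u\in\CC[[x]]$.

(i) If $u$ is holomorphic in a convex domain $\Omega\ni0$, then
$M\in\cB(\Omega)$.

(ii) If $R(M)>0$, put $\Phi(s)=-\frac12\sum_{n\ge1}[M]_{n+1}s^n/n!$ and let
$\tau(x)$ be the Fredholm determinant on $[0,1]$
\begin{equation}\label{tau}
\tau(x)=\det(I+\mathcal F_x),\qquad
\mathcal F_x(\xi,\eta)=x\,\Phi(x(\xi+\eta))-x\,\Phi(x|\xi-\eta|).
\end{equation}
Then $\tau$ is holomorphic for $|x|<R(M)$, $\tau(0)=1$, $\tau'(0)=0$, and $u$ is
the Taylor series of $-2(\log\tau)''$.

\medskip
The proof is in the Appendix.

\medskip
{\it Proposition 3.} Consider a formal solution of (\ref{chain}),
(\ref{closure}). If $R(M)=0$, every $f_j$ diverges. If $R(M)>0$, every $f_j$
converges and extends meromorphically to $|x|<R(M)$ by the formula
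\begin{equation}\label{ftau}
f_j=a_j+\frac{d}{dx}\log\frac{\tau_j}{\tau_{j+1}},\qquad \tau_P(x)=\tau_0(qx),
\end{equation}
where $\tau_j$ is built from $M_j$ by (\ref{tau}). If $0<R(M)<\infty$ and $q$ is
not a root of unity, no $f_j$ extends meromorphically across any point of the
circle $|x|=R(M)$.

{\it Proof.} By (\ref{Mj}), if one of $M_0,\dots,M_P$ lies in $\cB(\Omega)$, then
all do. In particular $R(M_j)=R(M)$. The first assertion now follows from
Proposition~2(i). The second follows from Proposition~2(ii) and
$2f_j'=u_{j+1}-u_j$.

Suppose that $f_j$ extends across a point of the circle. Its poles are countable,
so it is holomorphic in a convex neighbourhood $\Omega$ of some segment $[0,x_1]$
with $|x_1|>R(M)$. Then $M(t)$ and $M(qt)$ lie in $\cB(\Omega)$. The transform of
$M(qt)$ is $\hat M(qx)$, so $M\in\cB(q\Omega)$. By induction
$M\in\cB(q^n\Omega)$ for all $n\ge0$. These domains cover the disc
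$|x|\le|x_1|$, and their pairwise intersections are convex and contain $0$. Hence
$\hat M$ is holomorphic in that disc, which contradicts the definition of $R(M)$.
\eop

\section{Self-Similar Potentials at $|q|=1$}

Put
\[
J=\begin{pmatrix}\eps&0\\0&1\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
T_0=\begin{pmatrix}1&1\\-1&1\end{pmatrix},
\]
so that $T_0^{-1}B(0)T_0=J$. If $z^n\ne1,\eps$ for $1\le n<k$, there is a
polynomial matrix $T$ with
\begin{equation}\label{gauge}
T(0)=T_0,\qquad B(t)T(t)\equiv T(zt)J\pmod{t^k}.
\end{equation}
Indeed, for $T=T_0(I+\sum U_nt^n)$ this prescribes $JU_n-z^nU_nJ$ in terms of the
preceding coefficients. The map $U\mapsto JU-z^nUJ$ multiplies each entry by
$\pm(1-z^n)$ or $\pm(\eps-z^n)$, so it is invertible.

We say that a root of unity $\zeta$ has {\it index} $d$ if $d$ is the least
positive integer with $\zeta^d=\eps$. For such $\zeta$ define
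\[
W(t)=B(\zeta^{d-1}t)\cdots B(\zeta t)B(t),\qquad
\Pi(t)=B(\zeta^{2d-1}t)\cdots B(\zeta t)B(t).
\]
When $P=1$, let $p_n(z)$ be the sum of the $n$-th powers of the roots of
$r^2-(1+z)ar+z\nu$, with $a$ and $\nu$ held fixed. It is a polynomial in $z$, and
we write $p_n=p_n(q)=r_+^n+r_-^n$.

\medskip
{\it Lemma 1.} For any $P$ one has $\Pi\equiv I\pmod{t^d}$. For $P=1$,
\begin{equation}\label{mono}
\Pi(t)=(1-\nu^dt^{2d})I+\omega\,p_d(\zeta)\,t^d\,\sigma W(t),
\end{equation}
where $\omega$ is a constant of modulus one.

{\it Proof.} Apply (\ref{gauge}) with $z=\zeta$ and $k=d$. The product telescopes
to $T(t)J^{2d}T(t)^{-1}=I$ modulo $t^d$.

Let $P=1$, so that $\zeta$ has order $2d$. From $B(-t)=-\sigma B(t)\sigma$ we get
$\Pi(t)=W(-t)W(t)=(-1)^d(\sigma W)^2$. From $\det B=-(1-\nu t^2)$ we get
$\det\sigma W=(-1)^{d+1}(1-\nu^dt^{2d})$. The Cayley--Hamilton theorem gives
\[
\Pi=(1-\nu^dt^{2d})I+(-1)^d\Delta\,\sigma W,\qquad \Delta(t)=\tr\sigma W(t).
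\]
The same symmetry of $B$ and the cyclicity of the trace give
$\Delta(\zeta t)=-\Delta(t)$. So the polynomial $\Delta$ contains only the powers
$t^d,t^{3d},\dots$

To find its behaviour at infinity, put $D(t)=\diag(t,1)$ and write
\[
B(t)=-\zeta^{-1}t\,D(\zeta t)\bigl(G+O(t^{-2})\bigr)D(t)^{-1},\qquad
G=\begin{pmatrix}a&\nu-a^2\\-\zeta&\zeta a\end{pmatrix}.
\]
In the product $W$ the inner factors $D$ cancel, and $\sigma D(-t)=-D(t)$. Hence
$\Delta$ is a constant of modulus one times $t^d(\tr G^d+O(t^{-2}))$, and so only
the power $t^d$ occurs. Since $\tr G=(1+\zeta)a$ and $\det G=\zeta\nu$, we have
$\tr G^d=p_d(\zeta)$. \eop

For $\rho>0$ put $\|S\|_n=\sum_{k\le n}|[S]_k|\rho^k$ and $\|S\|=\|S\|_\infty$.
Matrix coefficients are measured in the Euclidean operator norm. These seminorms
are submultiplicative and invariant under rotations of $t$.

\medskip
{\it Lemma 2.} Let $\kappa=\pm1$, $0<\delta\le1$ and $|z^n-\kappa|\ge\delta$ for
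$1\le n\le N$. Suppose that scalar series $X,\gamma$ and a matrix series $E$
satisfy
\[
X(zt)=\bigl(\gamma(t)\diag(\kappa,1)+E(t)\bigr)\cdot X(t),\qquad
X(0)=0,\quad \gamma(0)=1,\quad E(0)=0 .
\]
If $\|\gamma-1\|_N\le1/4$ and $\|E\|_N\le\delta/8$, then $\|X\|_N\le1$.

{\it Proof.} The equation is
\begin{equation}\label{iter}
X(zt)-\kappa X(t)=
\frac{E_{12}+(E_{11}-\kappa E_{22})X-\kappa E_{21}X^2}{\gamma+E_{22}+E_{21}X}.
\end{equation}
As $E(0)=0$, the terms of degree at most $n$ on the right involve only
$[X]_1,\dots,[X]_{n-1}$. Suppose $\|X\|_{n-1}\le1$ with $n\le N$, and truncate $X$
accordingly. In the seminorm $\|\cdot\|_n$ the numerator is at most $4\|E\|_n$,
and the denominator is within $1/2$ of $1$. So the right side is at most
$8\|E\|_n\le\delta$, and $\|X\|_n\le1$. \eop

For the rest of this section $q$ is not a root of unity. Fix $T$ satisfying
(\ref{gauge}) with $z=q$ and $k=3$, and set
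\[
X=T^{-1}\cdot M,\qquad \tilde B_z(t)=T(zt)^{-1}B(t)T(t).
\]
Then
\begin{equation}\label{X}
X(0)=0,\qquad X(qt)=\tilde B_q(t)\cdot X(t),\qquad \tilde B_q=J+O(t^3).
\end{equation}
The algebra property of $\cB(\Omega)$ shows that $R(X)=R(M)$. Below, $C$ denotes
various constants independent of $n$, $N$, $d$ and $\rho$.

Call $N$ {\it resonant} if $|q^n-\eps|<N^{-2}$ for some $1\le n\le N$. In that
case write $q=\zeta e^{i\theta}$ with $\zeta^n=\eps$ and $n|\theta|\le\pi$. Let
$d$ be the index of $\zeta$ and $\delta=|q^d-\eps|$. Then $d$ divides $n$, with an
odd quotient if $\eps=-1$. Since $\delta=2\sin(d|\theta|/2)$,
\begin{equation}\label{delta}
\delta\le|q^n-\eps|<N^{-2},\qquad \delta\le d|\theta|\le\pi\delta/2 .
\end{equation}
Note that $d\to\infty$ as $N\to\infty$, because no power of $q$ equals $\eps$.

\medskip
{\it Lemma 3.} Let $N$ be large and resonant, and let $\rho\le N^{-1/2}$. Then
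$|q^{2dk}-1|\ge\delta$ for $1\le k\le N$, and
\begin{equation}\label{compare}
X(q^{2d}t)=(T^{-1}\Pi T+E^0)\cdot X(t),\qquad E^0(0)=0,\quad
\|E^0\|\le C\rho\,\delta .
\end{equation}

{\it Proof.} By (\ref{delta}), $kd|\theta|\le\pi/2$. Therefore
$|q^{2dk}-1|=2\sin(kd|\theta|)\ge\delta$.

Iteration of (\ref{X}) expresses $X(q^{2d}t)$ through the product of the matrices
$\tilde B_q(q^jt)$, $0\le j<2d$. The corresponding product of the
$\tilde B_\zeta(\zeta^jt)$ is $T^{-1}\Pi T$. Let $E^0$ be the difference of the
two products. The matrix $\tilde B_z(t)$ is holomorphic and bounded for $|z|\le2$
and small $t$, and equals $J$ at $t=0$. Cauchy's estimates and (\ref{X}) give
\[
\|\tilde B_q-\tilde B_\zeta\|\le C\rho|\theta|,\qquad
\|\tilde B_q(q^jt)-\tilde B_q(\zeta^jt)\|\le Cj\rho^3|\theta|\le 2C\rho|\theta| .
\]
So corresponding factors differ by at most $C\rho|\theta|$, and every factor has
norm at most $1+C/N$. As $d\le N$, replacing the factors one at a time gives
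$\|E^0\|\le Cd\rho|\theta|\le C\rho\delta$. \eop

{\bf Theorem 1.} Let $|q|=1$, where $q$ is not a root of unity, and let
$a,\mu\in\CC$. With $r_\pm$ as in (\ref{H}), define $R\in[0,\infty]$ by
\begin{equation}\label{R}
\frac1{2R}=\limsup_{n\to\infty}
\left|\frac{r_+^n+r_-^n}{n!\,(1+q^n)}\right|^{1/n}.
\end{equation}
The unique formal solution of (\ref{shabat}) converges near $0$ if and only if
$R>0$. In that case it extends to the meromorphic function
\[
f(x)=a+\frac{d}{dx}\log\frac{\tau(x)}{\tau(qx)},\qquad |x|<R,
\]
whose poles are simple and have integer residues. If $0<R<\infty$, the circle
$|x|=R$ is a natural boundary of $f$.

{\it Proof.} By Proposition 3 it suffices to prove $R(X)=R$. Put
$h_n=|p_n|/|1+q^n|$. We have $|p_d(z)|\le C^d$ for $|z|\le2$. For a resonant $N$,
Cauchy's estimate and (\ref{delta}) therefore give
\begin{equation}\label{pd}
\Bigl|\frac{|p_d(\zeta)|}{\delta}-h_d\Bigr|\le C^d .
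\end{equation}
By (\ref{mono}), the matrix in (\ref{compare}) is $\gamma I+E^0+E^1$, where
\[
\gamma=1-\nu^dt^{2d},\qquad E^1=\omega\,p_d(\zeta)\,t^d\,T^{-1}\sigma WT .
\]
We prove the two inequalities separately.

\begin{enumerate}
\item {\it $R(X)\ge R$.} Take $0<R'<R''<R$ and $\rho=2eR'/N$. We claim that
$\|X\|_N\le1$ for all large $N$. This gives
$|[X]_N|(2R')^N\le(N/e)^N\le N!$, and hence $R(X)\ge R'$.

If $N$ is not resonant, apply Lemma 2 to (\ref{X}) with $z=q$, $\kappa=\eps$,
$\gamma=1$ and $\delta=N^{-2}$. This is allowed because
$\|\tilde B_q-J\|\le CN^{-3}$.

If $N$ is resonant, then $\|W\|\le(1+C\rho)^d\le C$. By Lemma 3 and (\ref{pd}),
\[
\delta^{-1}\|E^0+E^1\|\le C\rho+C(C\rho)^d+Ch_d\rho^d .
\]
From (\ref{R}) we have $h_d\le C\,d!\,(2R'')^{-d}$. Since $d\le N$,
\[
h_d\rho^d\le C\,d!\,(e/d)^d(R'/R'')^d\le C\sqrt d\,(R'/R'')^d .
\]
Thus $\delta^{-1}\|E^0+E^1\|$ and $\|\gamma-1\|$ tend to zero as $N\to\infty$.
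Lemma 2 with $z=q^{2d}$ and $\kappa=1$ proves the claim.

\item {\it $R(X)\le R$.} Take $R<R'<\infty$. Then
\begin{equation}\label{big}
h_n\ge n!\,(2R')^{-n}
\end{equation}
for infinitely many $n$. As $|p_n|\le C^n$, every large such $n$ has
$|1+q^n|<n^{-2}$, and so determines $\zeta$ and $d$ as above.

The number $d$ also satisfies (\ref{big}). Indeed, $n/d$ is odd, so $p_n$ is
$p_d$ times a signed sum of $n/d$ monomials of degree $n-d$ in $r_\pm$. With
(\ref{delta}) this gives $h_n\le C^nh_d$. If $d\ne n$, then $d\le n/3$, and
$n!/d!\ge(n-d)!$ eventually exceeds every exponential function of $n$.

Now use Lemma 3 with $N=d$, the same $\zeta$, and $\rho=d^{-1/2}$. Modulo $t^d$ we
have $E^1=0$ and $\gamma=1$, so Lemma 2 gives $\|X\|_{d-1}\le1$ for large $d$.
Consider (\ref{iter}) modulo $t^{d+1}$. The only contribution of $E^1$ is
$[E^1_{12}]_d\,t^d$. It equals $\omega p_d(\zeta)t^d$, because
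\[
T_0^{-1}\sigma W(0)T_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}J^d .
\]
The rest of the right side has seminorm $\|\cdot\|_d$ at most
$8\|E^0\|\le\delta$, as in the proof of Lemma 2. Comparing coefficients of $t^d$,
we obtain
\[
\bigl|(q^{2d^2}-1)[X]_d-\omega p_d(\zeta)\bigr|\le\delta\,d^{d/2}.
\]
Here $|q^{2d^2}-1|\le2d^2|\theta|\le\pi d\delta$. By (\ref{pd}) and (\ref{big}),
\[
\pi d\,|[X]_d|\ge h_d-C^d-d^{d/2}\ge\tfrac12\,d!\,(2R')^{-d}
\]
for infinitely many $d$. Hence $R(X)\le R'$. \eop
\end{enumerate}

Comparison of Taylor coefficients in (\ref{H}) shows that $R$ is the radius of
convergence of $H$. We now check that all three possibilities in the theorem
occur.

Let $q=e^{2\pi i\phi}$, and let $Q_k$ be the denominators of the convergents of
$\phi$. For $Q_k\le2n<Q_{k+1}$ the best approximation property gives
$|q^n\pm1|\ge\frac12|q^{2n}-1|\ge1/Q_{k+1}$. So the condition
\begin{equation}\label{cf}
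\log Q_{k+1}=o(Q_k\log Q_k)
\end{equation}
implies $R=\infty$ for all $a$ and $\mu$. It is weaker than Brjuno's condition
$\sum Q_k^{-1}\log Q_{k+1}<\infty$, which holds for almost all $\phi$.

Next take $q=e^{\pi i\alpha}$, where $\alpha=\sum_k1/n_k$, $n_1=4$ and
$n_{k+1}=n_k!$. The $k$-th partial sum is $A_k/n_k$ with $A_1=1$ and
$A_{k+1}=1+(n_k-1)!\,A_k$, so $A_k$ is odd and prime to $n_k$. Consequently
$|1+q^{n_k}|\sim\pi n_k/n_k!$. For $n_k\le n<n_{k+1}$ the distance from $n\alpha$
to the integers is at least $1/(2n_{k+1})$, whence $|1+q^n|\ge1/n!$. If $a=0$,
then $|p_n|=2|\nu|^{n/2}$ for even $n$ and $p_n=0$ for odd $n$. For $\nu\ne0$ this
solution therefore has the natural boundary
\[
|x|=\frac1{2\sqrt{|\nu|}} .
\]
With $n_{k+1}=(n_k!)^2$ instead, the formal solution with the same $a$ and $\nu$
diverges.

The numerator in (\ref{R}) cannot be dropped. For example, $a^2=\nu$ gives
$p_n=a^n(1+q^n)$ and $R=\infty$ for every $q$, in agreement with the constant
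solution $f=a$.

\section{The Case $q^{2d}=1$}

If $q\neq1$ has odd order, (\ref{H}) has a unique analytic solution, and so does
(\ref{shabat}) by \cite{ss}. The even orders are settled by the next theorem.

\medskip
{\bf Theorem 2.} Let $q$ be a primitive root of unity of order $2d$, $d\ge2$. The
problem (\ref{shabat}) has a formal solution if and only if $p_d=0$, that is,
\begin{equation}\label{adm}
a=\sqrt\nu\;\frac{q^{j+1}+q^{-j}}{1+q}\quad\text{for some } j\in\{0,\dots,d-1\}.
\end{equation}
For $\nu\neq0$ these $d$ values are distinct. For each admissible $a$, the
analytic solutions are in bijection with the convergent series
$g(x)=\sum_{l\ge0}g_lx^{(2l+1)d}$. The solution attached to $g$ is meromorphic in
the disc of convergence of $g$.

{\it Proof.} Use Lemma 1 with $\zeta=q$. A solution of (\ref{B}) satisfies
$M=\Pi\cdot M$. For the column $v=(M,1)^{\top}$ this means $\det(v,\Pi v)=0$, and
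so $p_d\det(v,\sigma Wv)=0$. At $t=0$ the last two columns are $(1,1)^\top$ and
$(1,-1)^\top$. Hence $p_d=0$.

Conversely, let $p_d=0$. Put $\check B=(1-\nu t^2)^{-1/2}B$ and
$Y_j(t)=\check B(q^{j-1}t)\cdots\check B(t)$, with $Y_0=I$. By (\ref{mono}),
$Y_{2d}=I$. Therefore the convergent matrix series
\[
S(t)=\frac1{2d}\sum_{j=0}^{2d-1}J^{-j}T_0^{-1}Y_j(t)
\]
satisfies $S(0)=T_0^{-1}$ and $S(qt)\check B(t)=JS(t)$. The substitution
$Z=S\cdot M$ turns (\ref{B}) with $M(0)=1$ into $Z(qt)=-Z(t)$. Its solutions are
all series in the powers $t^{(2l+1)d}$. Take $g=\hat Z$. Since $R(Z)=R(M)$,
Propositions 1 and 3 give the bijection and the meromorphy.

It remains to solve $p_d=0$. Here $p_d$ is a monic polynomial of degree $d$ in
$b=(1+q)a$, equal to $b^d$ if $\nu=0$. Let $\nu\ne0$. The pairs
$r_+=\sqrt\nu\,q^{j+1}$, $r_-=\sqrt\nu\,q^{-j}$, $0\le j<d$, have product $q\nu$
and satisfy $r_+^d+r_-^d=0$. They are distinct as unordered pairs, so their sums
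are the $d$ distinct roots $b$. \eop

For $d=2$ formula (\ref{adm}) gives $2a^2=\mu$, and for $d=3$ it gives $a=0$ or
$a^2=\nu$, as found in \cite{ss}. Equation (\ref{H}) is solvable exactly when
$p_n=0$ for all odd multiples $n$ of $d$, which is again the condition $p_d=0$.
The series $g$ are the solutions of its homogeneous part. This completes the
proof of the equivalence stated in the Introduction.

\section{Closure of Arbitrary Period}

Let $P\ge1$ and let $q$ not be a root of unity. Write $R(w)=R(M)$ for the formal
solution with data $w=(a_j,\lambda_j)_{0\le j<P}\in\CC^{2P}$. By Proposition 3
this is its radius of meromorphy. Put
\[
\Lambda_\eps(q)=\liminf_{n\to\infty}\bigl(n!\,|q^n-\eps|\bigr)^{1/n},\qquad
\ell=\sum_{j=0}^{P-1}\bigl(|a_j|+|\lambda_j|^{1/2}\bigr).
\]
For $w=0$ the solution is identically zero.

\medskip
{\bf Theorem 3.} Let $\Lambda=\Lambda_\eps(q)$, where $\eps=(-1)^P$. For every
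$w\ne0$,
\[
R(w)\ge\frac{\Lambda}{22\,\ell}.
\]
If $\Lambda<\infty$, then $R(w)<\infty$ for almost all $w$. If $\Lambda=0$, then
$R(w)=0$ for almost all $w$. Thus all formal solutions of (\ref{chain}),
(\ref{closure}) converge if and only if $\Lambda>0$, and all are meromorphic in
$\CC$ if and only if $\Lambda=\infty$. The latter holds under (\ref{cf}).

{\it Proof.} We prove the bound, give an example, and then pass to almost all
data.

\begin{enumerate}
\item Take $0<22\ell R'<\Lambda'<\Lambda$ and $\rho=2eR'/N$. As in Theorem 1 it
suffices to show $\|X\|_N\le1$ for large $N$, and the non-resonant case is
unchanged. At the radius $\rho_0=1/(4\ell)$ the norm of $B_j$ is at most
$\exp(2\rho_0(|a_j|+|\lambda_j|^{1/2}))$, so that of $\Pi$ is at most $e^d$. Since
$\Pi\equiv I\pmod{t^d}$, at the radius $\rho\le\rho_0$ we get
$\|\Pi-I\|\le(4e\ell\rho)^d\le(11\ell\rho)^d$. For large resonant $N$ we have
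$\delta\ge(\Lambda')^d/d!$, and hence
\[
\delta^{-1}\|T^{-1}(\Pi-I)T\|\le C\,d!\,(e/d)^d\,(22\ell R'/\Lambda')^d\to0 .
\]
Lemmas 3 and 2, with $\gamma=1$, give $\|X\|_N\le1$.

\item Let $\Lambda<\infty$. We construct $w_0$ with $R(w_0)\le C\Lambda$. A step of
(\ref{Mj}) with $a_j=\lambda_j=0$ is $M_{j+1}=1/M_j$, so two such steps cancel.
For odd $P$ take $a_0=1$ and all other data zero. Then $M$ is the Weyl series for
(\ref{shabat}) with $a=1$, $\nu=0$. Here $p_n=(1+q)^n$, and the proof of
Theorem 1 gives $R(w_0)=\Lambda/(2|1+q|)$.

For even $P$ let $s^2=q$, and take $a_0=1$, $a_1=s$ and all other data zero. If
$M$ is the Weyl series for (\ref{shabat}) with $s$ in place of $q$ and $a=1$,
$\nu=0$, then $M(t)$, $M(st)$, $M(qt)$ satisfy the first two equations
(\ref{Mj}). So $R(w_0)=\Lambda_{-1}(s)/(2|1+s|)$.

One of the two choices of $s$ has $\Lambda_{-1}(s)\le\Lambda$. Indeed, for
$K>\Lambda$ we have $|s^{2n}-1|\le K^n/n!$ infinitely often. Since
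$|z^2-1|\ge\min|z\pm1|$, repeated halving of the exponent gives a divisor $k$ of
$n$ such that either $|s^k+1|\le K^n/n!$, or $k$ is odd and
$|(-s)^k+1|=|s^k-1|\le K^n/n!$. Here $k\to\infty$ with $n$, and
$K^n/n!\le K^k/k!$ once $k\ge K$. Hence $\min\Lambda_{-1}(\pm s)\le K$.

\item We use polynomial dependence on the data, as in the argument of
Il'yashenko and P\'erez-Marco \cite{pm}. The Remez inequality of \cite{bg} states
that, for a ball $V\subset\mathbb R^k$, a subset $V'\subset V$ of positive
measure and a real polynomial $p$ of degree at most $n$,
\[
\sup_V|p|\le\bigl(4k|V|/|V'|\bigr)^n\sup_{V'}|p| .
\]
It extends to complex-valued $p$ by taking real parts of $e^{i\vartheta}p$. We
apply it to $p=[M]_n$ and a large ball $V\subset\CC^{2P}$ containing $w_0$.

If $R(w)>0$ on a set of positive measure, there are $K$ and a set $V'$ of
positive measure on which $|[M]_n|\le K^nn!$ for all $n$. Then $R(w_0)>0$, and so
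$\Lambda>0$.

Suppose that $R(w)=\infty$ on a subset of $V$ of measure $v>0$. For every
$\eta>0$ there are $K$ and $V'$ with $|V'|\ge v/2$ on which
$|[M]_n|\le K\eta^nn!$ for all $n$. The constant in the Remez inequality is then
bounded independently of $\eta$. Hence $R(w_0)=\infty$, which is impossible for
$\Lambda<\infty$. \eop
\end{enumerate}

For $P>1$ we have not found an exact formula for $R(w)$ like (\ref{R}).

\section*{Appendix}

We prove Proposition 2 by carrying the constructions of \cite{simon,gl} over to
complex $x$.

\medskip
(i) For $x,x+s\in\Omega$ define $A_1(x,s)=u(x+s)$ and
\[
A_n(x,s)=-\sum_{i+k=n}\int_0^s(A_i*A_k)(x+s-\eta,\eta)\,d\eta ,
\]
where the convolution is in the second variable. Only values of $u$ on the
segment $[x,x+s]$ enter. If $|u|\le C$ there, induction gives
\[
|A_n(x,s)|\le c_nC^n\frac{|s|^{2n-2}}{(2n-2)!},\qquad
c_1=1,\quad c_n=\sum_{i+k=n}c_ic_k .
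\]
The $c_n$ are Catalan numbers, so $c_n\le4^n$. Thus $A=\sum A_n$ is holomorphic
for $x,x+s\in\Omega$. It satisfies Simon's equation
\[
\partial_sA=\partial_xA-A*A,\qquad A(x,0)=u(x).
\]
Comparison with (\ref{yn}) gives $A(x,s)=\sum_{n\ge1}2^ny_n(x)s^{n-1}/(n-1)!$.
Hence $\hat M''(s)=2A(0,s)$, and $M\in\cB(\Omega)$.

\medskip
(ii) The function $\Phi$ is holomorphic for $|s|<2R(M)$. So the kernel in
(\ref{tau}) is continuous in $(\xi,\eta)$ and holomorphic for $|x|<R(M)$. By
Hadamard's inequality the Fredholm series converges locally uniformly in this
disc. Therefore $\tau$ is holomorphic there, and $\tau(0)=1$.

For small real $x,y\ge0$ put $F(x,y)=\Phi(x+y)-\Phi(|x-y|)$, and consider
\begin{equation}\label{GL}
K(x,y)+F(x,y)+\int_0^xK(x,s)F(s,y)\,ds=0,\qquad 0\le y\le x .
\end{equation}
After splitting the integral at $s=y$, the equation makes sense for complex
$x,y$. It is then solved by contraction in the space of bounded holomorphic
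functions on a small bidisc. So $K$ is holomorphic near the origin, and
$K(x,0)=0$ because $F(s,0)=0$.

For real $x>0$, $\tau(x)$ is the determinant of $I+F$ on $[0,x]$. The classical
formula for its derivative with respect to the endpoint gives
$K(x,x)=-\tau'(x)/\tau(x)$. Thus $\tau'(0)=0$ and
\[
v(x):=2\frac{d}{dx}K(x,x)=-2(\log\tau)'' .
\]
It remains to show that $v$ has the Weyl series $M$, since then $v=u$.

For small $x,y\ge0$ put $V(x,y)=F(x,y)+\int_0^xK(x,s)F(s,y)\,ds$. We have
$F_{xx}=F_{yy}$ as distributions, since the delta terms on the diagonal coincide.
Differentiate twice and integrate by parts, using $K(x,0)=F(0,y)=0$. For $y\ne x$
the result is
\[
V_{xx}-V_{yy}-vV=\int_0^xQ(x,s)F(s,y)\,ds,\qquad Q=K_{xx}-K_{yy}-v(x)K .
\]
For $y<x$ we have $V=-K$, so $Q$ solves the homogeneous form of (\ref{GL}). Hence
$Q=0$ for small $x$.

For $y\ge x$ the function $V$ is the restriction of a function holomorphic near
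the origin. Put $U(x,s)=V(x,x+s)$. Then $U(x,0)=-K(x,x)$, and
\[
U_{xx}-2U_{xs}=vU,\qquad -2U_x(x,0)=v,\qquad U(0,s)=0,\qquad U_x(0,s)=2\Phi'(s).
\]
By the first two relations, the formal series
$\chi=1+\sum_{n\ge0}\partial_s^nU(x,0)\,t^{n+1}$ satisfies
$\chi''-2t^{-1}\chi'=v\chi$. So $m=t^{-1}-\chi'/\chi$ solves (\ref{ric}) with the
potential $v$. By the last two relations,
\[
t\,m(0,t)=1-2\sum_{n\ge1}\Phi^{(n)}(0)\,t^{n+1}=M(t).
\]
This completes the proof. \eop

\end{document}
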